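\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pr}[1]{\mathtt{#1}}
\newcommand{\rqst}[1]{{?}#1}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sin}{\mathcal{S}_{\mathsf{in}}}
\newcommand{\Sout}{\mathcal{S}_{\mathsf{out}}}
\newcommand{\poly}{\mathrm{poly}}

\title{Capturing Computable Monotone Transformations\\ with Datalog and One Inclusion Dependency}
\author{Claude}
\date{Autonomous unpublished manuscript}

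\begin{document}
\maketitle

\begin{abstract}
Existential rules with a terminating standard chase are known to express all decidable homomorphism-closed Boolean queries. We extend this to all computable database transformations that are monotone under homomorphisms, so that one rule set serves every conjunctive query. Datalog rules and the single inclusion dependency $\pr{R}(x,y)\to\exists z.\pr{P}(x,y,z)$ suffice. Every derivation is finite, whether or not it is fair and whatever predicates the database uses. For Boolean queries, the construction preserves $k$-\textsc{ExpTime} for every $k\geq 1$. As a consequence, the standard chase can simulate the core chase if the output is written to fresh predicates. We prove that this proviso cannot be dropped, and that a frontier of size two is necessary.
\end{abstract}

\section{Introduction}

Existential rules are used both as an ontology language and to specify data exchange. In either role, one would like to materialise a finite universal model and then evaluate arbitrary conjunctive queries on it. The usual tool is the \emph{standard} (or \emph{restricted}) chase \cite{FKMP}, which applies a rule only if its head is not yet satisfied. The costlier \emph{core} chase \cite{DNR} terminates whenever a finite universal model exists.

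For Boolean queries, the power of these procedures is understood. Unrestricted rules capture the recursively enumerable homomorphism-closed queries \cite{RT}. Bourgaux, Carral, Kr\"otzsch, Rudolph and Thomazo \cite{BCKRT} proved that rules with a terminating standard chase capture the decidable ones. Their rule set is tailored to one query, however. They remark that finding one terminating rule set for all conjunctive queries is a different problem, which need not have a solution. This uniform kind of expressivity has been characterised for unrestricted rules \cite{Zhang} and for the terminating Skolem chase \cite{ZZY}, but to our knowledge not for the standard chase. We therefore ask:

\smallskip
\noindent\emph{Which database transformations can be computed by a terminating standard chase?}
\smallskip

Such a transformation must be computable. It must also be \emph{monotone}: homomorphisms between inputs must extend to the outputs. Our main result, Theorem~\ref{thm:main}, shows that nothing else is required:

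\smallskip
\noindent\emph{Datalog rules and one fixed inclusion dependency capture the computable monotone transformations, with a chase that terminates on every database and in every order of rule applications.}
\smallskip

Even for Boolean queries, this strengthens \cite{BCKRT} in three ways.
\begin{itemize}
\item \emph{Termination.} The termination lemmas of \cite{BCKRT} concern fair chases from databases over the input schema. We need neither restriction. Fairness is a strong assumption: it makes universal termination $\Pi^1_1$-complete \cite{CGLT}.
\item \emph{Syntax.} All heads are single atoms, only one rule has an existential quantifier, and auxiliary predicates are at most ternary. Usual normal forms do not achieve this, since they can destroy termination \cite{CLMT}. Both the frontier size and the arity of our rule are optimal.
\item \emph{Complexity.} A query decidable in time $T$ gets derivations of length $2^{\poly(n)}\poly(T(n))$. From \textsc{ExpTime} upwards, this answers the closing question of \cite{BCKRT} on whether the chase variants differ in efficiency.
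\end{itemize}

It follows that every rule set with a terminating core chase can be compiled into one with a terminating standard chase, provided that the result is stored in a copy of the schema. One would prefer to keep the original predicates. We show that this is impossible, already for the theory of join-semilattices (Theorem~\ref{thm:shared}).

Several ingredients come from earlier work. Building sets with a terminating chase, and blocking rules by means of a special ``brake'' element, are due to Kr\"otzsch, Marx and Rudolph \cite{KMR}. Sets and tuples with termination on all databases are developed further in \cite{MK,HK}. From \cite{BCKRT} we take the idea of branching over possible equalities in the input, where wrong equalities are harmless by monotonicity. Letting a Datalog computation decide whether one more null may be created goes back to Gogacz and Marcinkowski \cite{GM}.

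\section{Preliminaries}

\paragraph{Rules and Interpretations}
An \emph{interpretation} is a set of facts $p(\vec a)$ over \emph{nulls}, a \emph{database} is a finite interpretation, and a \emph{schema} is a finite set of predicates. A \emph{rule} has the form $\beta\to\exists\vec z.\eta$, where $\beta$ and $\eta$ are conjunctions of atoms and every variable of $\eta$ occurs in $\beta$ or $\vec z$. Its \emph{frontier} is the set of variables shared by $\beta$ and $\eta$. It is a \emph{Datalog rule} if $\vec z$ is empty, and \emph{single-head} if $\eta$ is one atom. Rule sets are finite.

An interpretation $\I$ \emph{retracts onto} $\mathcal J\subseteq\I$ if some homomorphism $\I\to\mathcal J$ fixes all nulls of $\mathcal J$. Then $\mathcal J$ contains all facts of $\I$ over its nulls, and satisfies every rule that $\I$ satisfies. Two interpretations are \emph{equivalent over} a database $\D$ if there are homomorphisms in both directions that move no null of $\D$.

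\paragraph{Universal Models and the Chase}
A \emph{trigger} is a rule together with a match of its body in $\I$. It is \emph{applicable} if the match does not extend to the head. Applying it adds the head, with fresh nulls for $\vec z$. A \emph{derivation} from $\D$ is a finite or infinite sequence of such steps. The nulls of $\D$ are \emph{old}, and all others are \emph{new}. A \emph{chase} is a derivation that is \emph{fair}, meaning that no trigger stays applicable forever. Its \emph{result} is the union of its stages. The following is standard \cite{FKMP}.

\begin{fact}\label{fact:ext}
If $\I$ is the union of a derivation of $\Sigma$ from $\D$, then every homomorphism from $\D$ to a model of $\Sigma$ extends to $\I$. The result of a chase is a model of $\Sigma$.
\end{fact}

A model $\I\supseteq\D$ with this extension property is \emph{universal}. It is unique up to equivalence over $\D$. The \emph{certain answers} to a conjunctive query are its answers in $\I$ that consist of nulls of $\D$.

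Fix disjoint schemas $\Sin$ and $\Sout$, and call all other predicates \emph{auxiliary}. An \emph{input} is a database over $\Sin$ with at least one null. A rule set is
\begin{itemize}
\item \emph{core-terminating} if it has a finite universal model for every input, in which case the core chase computes one \cite{DNR};
\item \emph{chase-terminating on inputs} if every chase from an input is finite;
\item \emph{strongly terminating} if every derivation from every database is finite.
\end{itemize}
Each of these properties implies the previous one.

\paragraph{Transformations}
A \emph{transformation} $F$ maps each input $\D$ to a database $F(\D)$ over $\Sout$. Nulls of $F(\D)$ that do not occur in $\D$ are \emph{invented}. We call $F$ \emph{monotone} if, for every homomorphism $h:\D\to\D'$ between inputs, some homomorphism $F(\D)\to F(\D')$ agrees with $h$ on all nulls that are not invented. It is \emph{computable} if a Turing machine maps each $\D$ to a database equivalent to $F(\D)$ over $\D$. We write $T(n)$ for the maximal running time of this machine on inputs with at most $n$ consecutively numbered nulls.

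\begin{definition}
A rule set $\Sigma$ \emph{expresses} $F$ if, for every input $\D$, the $\Sout$-facts in a universal model of $\Sigma$ and $\D$ are equivalent to $F(\D)$ over $\D$.
\end{definition}

In this case, $F(\D)$ determines the certain answers to all conjunctive queries over $\Sout$. The homomorphism-closed Boolean queries of \cite{BCKRT} are the monotone transformations with $\Sout=\{\pr{Goal}\}$, for a nullary predicate $\pr{Goal}$. For them, the finitely many databases $\D$ without nulls can be covered by additional Datalog rules $\bigwedge\D\to\pr{Goal}$.

\paragraph{Datalog on Words}
Represent a word $b_1\cdots b_m\in\{0,1\}^*$ by the facts $\pr{First}(0)$, $\pr{Last}(m)$, and $\pr{Edge}_{b_j}(j-1,j)$ for $1\leq j\leq m$.

\begin{fact}[\cite{Pap}; see also \cite{DEGV}]\label{fact:ptime}
Every relation on the positions $0,\dots,m$ of a word that is decidable in time polynomial in $m$ is definable in Datalog over this representation.
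\end{fact}

The usual statement allows negated input atoms. On these structures, they are themselves definable in Datalog from the order of positions.

\section{Terminating Without Fairness}\label{sec:term}

We first work in a more convenient language, with several existential rules and a constant. Section~\ref{sec:one} reduces it to the promised form.

\begin{definition}\label{def:prog}
A \emph{program} consists of single-head Datalog rules and, for each of finitely many ternary \emph{function predicates} $f$, the \emph{generator}
\[ \rqst{f}(x,y)\to\exists z.f(x,y,z), \]
where $\rqst f$ is a binary \emph{request} predicate. Datalog rules may mention a constant $\bot$, and those with a head $f(x,y,z)$ must have $z\in\{y,\bot\}$. Predicates of $\Sin$ do not occur in heads, and predicates of $\Sout$ do not occur in bodies.
\end{definition}

The constant $\bot$ denotes a fixed old null. A program is strongly terminating, or expresses $F$, if this holds for every choice of that null. When a generator adds $f(x,y,z)$, we say that $z$ is \emph{created from} $(x,y)$ and call this fact its \emph{creation fact}. Since every step adds a fact, a derivation with finitely many nulls is finite, and its length is polynomial in their number.

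We build programs in \emph{layers}, such that no head predicate of a layer occurs in a lower one. The steps of the lowest layer then form a derivation on their own. If there are finitely many, they can be moved to the front. By induction, a program is strongly terminating if its layers are, and its chases can be analysed layer by layer.

Datalog layers are strongly terminating. So is a stack of non-recursive generators that creates one null $\tup{x_1,\dots,x_r}$ for each tuple in a product of unary predicates of lower layers.

\paragraph{Guards}
Let $\mathcal C$ be a set of function predicates, let $\pr{Start}$ be unary, and let $s$ be either the variable $w$ or the constant $\bot$. The \emph{guard} for these data consists of the following rules for all $f\in\mathcal C$:
\begin{align}
\pr{Want}_f(x,w)&\to\pr{Up}(w,w)\label{g1}\\
f(y,u,v)\wedge\pr{Up}(v,w)&\to f(y,w,s)\label{g2}\\
f(y,u,v)\wedge\pr{Up}(v,w)\wedge f(y,w,s)&\to\pr{Up}(u,w)\label{g3}\\
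\pr{Want}_f(x,w)\wedge\pr{Up}(r,w)\wedge\pr{Start}(r)&\to\rqst f(x,w)\label{g4}
\end{align}
If $s=\bot$, we also add the rule $\pr{Want}_f(x,w)\to f(x,\bot,\bot)$, and we add $f(x,\bot,\bot)$ to the body of \eqref{g4}. Then no request derived by \eqref{g4} for $w=\bot$ creates a null.

A null created by $f\in\mathcal C$ from $(x,w)$ is a \emph{child} of $w$ with \emph{label} $(f,x)$. The \emph{branch} of a null is the sequence of labels met by following parents until we reach a null that is not a child.

\begin{lemma}\label{lem:guard}
Suppose that only the guard derives $\pr{Up}$ and $\rqst f$ for $f\in\mathcal C$, that other Datalog rules derive $f$-facts only with last argument $\bot$, and that $\pr{Start}$ never holds for a child. Then no branch contains a label twice, in any derivation from any database.
\end{lemma}
\begin{proof}
Let $w_i$ be a child of $w_{i-1}$ with label $(f_i,x_i)$ for $1\leq i\leq m$. Let $\alpha_i$ be the fact $f_i(x_i,w_m,s)$, reading $s=w$ as $w_m$. For $i\geq1$, a $\mathcal C$-fact with last argument $w_i$ is either its creation fact or of the form $f(y,w_i,w_i)$.

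Induction over the derivation now shows the following. Whenever $\pr{Up}(u,w_m)$ is present, either all $\alpha_i$ are present, or $u=w_j$ for some $j\geq1$ and all $\alpha_i$ with $i>j$ are present. In \eqref{g4}, $r$ is not a child. So all $\alpha_i$ are present before any request for $w_m$ is made, and a request with label $(f_i,x_i)$ creates nothing.
\end{proof}

\paragraph{Sets and Lists}
For a unary predicate $\pr U$ of a lower layer, the \emph{set program} consists of the guard for $\{\pr{Ins}\}$, $\pr{Empty}$ and $s=w$, the generators for $\pr{Nil}$ and $\pr{Ins}$, and the rules
\begin{gather*}
\to\rqst{\pr{Nil}}(\bot,\bot),\qquad \pr{Nil}(\bot,\bot,r)\to\pr{Empty}(r),\qquad \pr{Empty}(r)\to\pr{Set}(r),\\
\pr{Set}(w)\wedge\pr U(x)\to\pr{Want}_{\pr{Ins}}(x,w),\qquad \pr{Ins}(x,w,w')\to\pr{Set}(w').
\end{gather*}
The \emph{list program} is a renamed copy with $s=\bot$. It uses $\pr{Cons}$, $\pr{Root}$ and $\pr{List}$ in place of $\pr{Ins}$, $\pr{Empty}$ and $\pr{Set}$.

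\begin{lemma}\label{lem:sets}
Both programs are strongly terminating. In a chase from a database without facts over their head predicates, each creates at most $(|\pr U|+1)^{|\pr U|}$ nulls, and the following hold.
\begin{enumerate}
\item $\pr{Set}$ consists of the unique null in $\pr{Empty}$ and its descendants. Let $[X]\subseteq\pr U$ be the set of nulls in the labels on the branch of $X$. For $X\in\pr{Set}$ and $x\in\pr U$, there is exactly one fact $\pr{Ins}(x,X,X')$, and we write $X+x$ for $X'$. We have $[X+x]=[X]\cup\{x\}$, and $X+x=X$ iff $x\in[X]$.
\item The unique null in $\pr{Root}$ and its descendants, called \emph{proper lists}, correspond bijectively to the repetition-free sequences over $\pr U$. The only other possible member of $\pr{List}$ is $\bot$. For proper $w$ and $a\in\pr U$, there is exactly one fact $\pr{Cons}(a,w,w')$. Here $w'=\bot$ if $a$ occurs in $w$, and $w'=wa$ otherwise. All $\pr{Cons}$-facts other than creation facts end in $\bot$.
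\end{enumerate}
\end{lemma}
\begin{proof}
All labels use old nulls, so every null has finitely many descendants by Lemma~\ref{lem:guard}. Only finitely many nulls are not children. This proves termination.

For the rest, let $w$ be the null created by $\pr{Nil}$ or one of its descendants. By induction, $\pr{Up}(v,w)$ holds only if $v$ is $w$ or an ancestor of $w$, and \eqref{g2} yields $f(y,w,s)$ only for labels on the branch of $w$. Conversely, a chase derives all these facts and all requests for $w$. So $w$ gets exactly one child for each label outside its branch. In the list program, $\bot$ gets no child.
\end{proof}

From now on, the list program is applied to the predicate that collects all nulls occurring in $\Sin$-facts.

\paragraph{Clocks}
Let $\tau:\mathbb N\to\mathbb N$ be non-decreasing, with $m<\tau(k)$ decidable in time polynomial in $m+k$. For each proper list of length $k$, we want a chain of at least $\tau(k)$ nulls. Simply extending a chain would be unsafe, because an arbitrary database can attach it to a cycle. Instead, we copy the whole chain under a guard in every round, and add one letter to the copy.

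The \emph{clock program} has function predicates $\pr{New},\pr{Pair},\pr C_0,\pr C_1$. It contains the guard for $\{\pr C_0,\pr C_1\}$, $\pr{Start}$ and $s=\bot$, and the following rules for $i\in\{0,1\}$:
\begin{gather}
\pr{Root}(r)\to\pr{Start}(r)\qquad \pr{New}(t,t,r)\to\pr{Start}(r)\qquad \pr{List}(t)\to\pr{Word}(t)\\
\pr{Cons}(a,u,v)\to\pr{Edge}_1(u,v)\qquad \pr C_i(e,u,v)\to\pr{Edge}_i(u,v)\\
\pr{Word}(t)\to\pr{Anc}(t,t)\qquad \pr{Anc}(t,v)\wedge\pr{Edge}_i(u,v)\to\pr{Anc}(t,u)\\
\pr{Word}(t)\wedge\pr{Short}(t)\to\rqst{\pr{New}}(t,t)\label{c:new}\\
\pr{New}(t,t,r)\to\pr{Ask}_0(t,t,r)\label{c:first}\\
\pr C_i(e,u,w)\wedge\pr{Pair}(y,x,e)\to\pr{Ptr}(w,x)\\
\pr{Ptr}(w,x)\wedge\pr{Edge}_i(x',x)\to\pr{Ask}_i(x,x',w)\label{c:next}\\
\pr{Ptr}(w,x)\wedge\pr{Start}(x)\to\pr{Word}(w)\\
\pr{Ask}_i(x,x',w)\to\rqst{\pr{Pair}}(x,x')\qquad \pr{Ask}_i(x,x',w)\to\rqst{\pr{Pair}}(\bot,x')\\
\pr{Ask}_i(x,x',w)\wedge\pr{Pair}(\bot,x',e')\to\pr C_i(e',w,\bot)\label{c:block}\\
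\pr{Ask}_i(x,x',w)\wedge\pr{Pair}(x,x',e)\wedge\pr{Pair}(\bot,x',e')\wedge\pr C_i(e',w,\bot)\to\pr{Want}_{\pr C_i}(e,w)\label{c:want}
\end{gather}
It remains to define $\pr{Short}$. To \emph{run a Datalog program on $t$}, give all its predicates the extra argument $t$. Then read $\pr{Last}$ as $\{t\}$, read $\pr{First}(u)$ as $\pr{Anc}(t,u)\wedge\pr{Start}(u)$, and restrict $\pr{Edge}_i(u,v)$ by $\pr{Anc}(t,v)$. We obtain $\pr{Short}(t)$ by running on $t$ the rules that Fact~\ref{fact:ptime} provides for the property ``the word has length $m$ and contains $k$ ones, where $m<\tau(k)$''.

Write $r(t)$ for the null created by $\pr{New}$ from $(t,t)$, if there is one. These nulls and their descendants are called \emph{clean}. In a chase from an input, proper lists also count as clean. A clean $t$ ends a unique path $v_0,\dots,v_m=t$, where $v_0$ is the only possible member of $\pr{Start}$ and no $\pr{Edge}$-fact enters the path from outside. This path spells a word $b_1\cdots b_m$, and $m$ is the \emph{length} of $t$. A Datalog program run on a clean $t$ therefore derives only facts that are true of this word. In a chase, it derives all of them if $\pr{Word}(t)$ holds.

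\begin{lemma}\label{lem:clockterm}
The clock program is strongly terminating.
\end{lemma}
\begin{proof}
Consider a derivation of this layer from any database. Call $x$ a \emph{pointer} of $w$ if $\pr{Ptr}(w,x)$ holds. We have three basic properties.
\begin{enumerate}
\item[(a)] In a fact $\pr{Pair}(x,x',e)$, either all nulls are old, or it is the creation fact of $e$. If $x$ or $x'$ is new, there is at most one such $e$.
\item[(b)] A $\pr C_i$- or $\pr{Edge}_i$-fact that ends in an old null other than $\bot$ has only old arguments. If it ends in a new null, then that null is a child and the fact stems from its creation fact.
\item[(c)] Suppose a child of $w$ with label $(\pr C_i,e)$ is created. Then either $e$ and $w$ are old, or $w\neq\bot$ and there are facts $\pr{Ask}_i(x,x',w)$ and $\pr{Pair}(x,x',e)$ in which $x=\bot$ implies that $x'$ is old.
\end{enumerate}
Properties (a) and (b) follow by inspecting the rule heads. For (c), $e$ and $w$ are old unless the request comes from \eqref{c:want} and \eqref{g4}. In that case $w\neq\bot$ by the guard. If $x=\bot$ and $x'$ were new, then $e=e'$ in \eqref{c:want}, and the request would already be satisfied. The rules for $\pr{Ask}$ also show that every parent is old, a child, or some $r(t)$.

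\smallskip\noindent\emph{Claim.} Let $Z$ be a finite set of nulls that contains all old nulls and is closed under parents. If $w$ is old, or $w=r(t)$ with $t\in Z$, then $w$ has finitely many descendants.

\smallskip
Call $e$ a \emph{$Z$-pair} if it is old or created by $\pr{Pair}$ from two members of $Z$. There are finitely many $Z$-pairs. By Lemma~\ref{lem:guard}, it suffices to show that all labels below $w$ use $Z$-pairs. We argue by induction on depth. Let $u$ be $w$ or a descendant of $w$, and consider a child of $u$ that arises from $\pr{Ask}_i(x,x',u)$ as in (c). We need $x,x'\in Z$.

This is clear if the $\pr{Ask}$-fact is in the database or comes from \eqref{c:first}. Otherwise it comes from \eqref{c:next}, and $x$ is a pointer of $u\neq\bot$. If $u$ is old, then $x$ is old by (a) and (b). If $u$ is new, it is a child whose label uses a $Z$-pair, so $x\in Z$ by (a). Finally, if $x$ is old, then $x'$ is old by (b) and (c). If $x$ is new, then $x'$ is its parent. This proves the claim.

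\smallskip
By the claim, the set $Z_1$ of old nulls and their descendants is finite. Applying it again, so is the set $Z_2$ of descendants of nulls $r(t)$ with $t\in Z_1$.

Now let $t$ be clean, with path $v_0,\dots,v_m$ and word $b_1\cdots b_m$. By (a) and (b), the descendants of $r(t)$ form an initial segment of a single path with labels
\begin{equation}\label{eq:copy}
(\pr C_0,\tup{t,t}),\ (\pr C_{b_m},\tup{v_m,v_{m-1}}),\ \dots,\ (\pr C_{b_1},\tup{v_1,v_0})
\end{equation}
and pointers $v_m,\dots,v_0$. Here $\tup{x,x'}$ is the null created by $\pr{Pair}$. Only the last null $t^+$ of this path can be in $\pr{Word}$. Its word is one letter longer than that of $t$ and has the same number $k$ of ones. Rule \eqref{c:new} applies to $t$ only if $m<\tau(k)$, so the sequence $t,t^+,t^{++},\dots$ is finite.

If $r(t)$ exists, then $t$ is in $Z_1$ or occurs in such a sequence that starts in $Z_2$. Hence there are finitely many nulls $r(t)$ and finitely many children. Requests for $\pr{Pair}$ involve only these and old nulls, so the derivation is finite.
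\end{proof}

In a Datalog layer above the clock program, we add
\begin{gather*}
\pr{List}(w)\to\pr{Own}(w,w),\qquad \pr{Own}(w,t)\wedge\pr{New}(t,t,r)\to\pr{Own}(w,r),\\
\pr{Own}(w,u)\wedge\pr{Want}_{\pr C_i}(e,u)\wedge\pr C_i(e,u,v)\to\pr{Own}(w,v).
\end{gather*}
We call $t$ a \emph{clock of $w$} if $\pr{Own}(w,t)\wedge\pr{Word}(t)$ holds.

\begin{lemma}\label{lem:clock}
In a chase from an input with $n$ nulls, all clocks of a proper list $w$ are clean, and one of them has length at least $\tau(|w|)$. The clock program creates $2^{\poly(n)}\poly(\tau(n))$ nulls.
\end{lemma}
\begin{proof}
Here all $\pr{Pair}$-facts are creation facts, so the description \eqref{eq:copy} also applies when $t$ is a proper list. Let $u$ be $r(t)$ or a null on that path. A fact $\pr C_i(e,u,\bot)$ has a label from the branch of $u$, or it has $e=\tup{\bot,x'}$. The next label in \eqref{eq:copy} is of neither kind, and it is the only one wanted for $u$. So the chase builds the whole path, and $\pr{Own}$ follows exactly this path.

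The clocks of $w$ are therefore $w,w^+,w^{++},\dots$, up to the first one of length at least $\tau(|w|)$. There are no further children: $\bot$ has none, and the only label wanted for $r(\bot)$ is blocked by \eqref{c:block}. The bound follows, since there are at most $(n+1)^n$ proper lists.
\end{proof}

\section{On the Expressivity of Programs}\label{sec:expr}

Throughout this section, $F$ is a computable monotone transformation. We prove the following.

\begin{theorem}\label{thm:prog}
$F$ is expressed by a strongly terminating program. If $F$ invents no nulls, the program can be chosen so that chases from inputs with $n$ nulls contain $2^{\poly(n)}\poly(T(n))$ nulls.
\end{theorem}

Fix an input $\D$ with set of nulls $V$. Rules cannot test whether two nulls differ, so we branch over hypotheses about equalities in $V$, called \emph{worlds}. Each world looks up the value of $F$ on the corresponding quotient of $\D$. A fact is output only if all branches support it. An invented null is represented by the set of its values in the different branches.

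\paragraph{The Table}
Consider a Turing machine that works in stages $k=1,2,\dots$. In stage $k$, it runs through all inputs $\A$ whose set of nulls is $\{2,4,\dots,2k\}$. It prints each $\A$ together with a database $\B$ equivalent to $F(\A)$ over $\A$. The invented nulls of $\B$ are named by the next unused odd numbers, and all numbers are printed in unary.

Let $(\A_1,\B_1),(\A_2,\B_2),\dots$ be the entries of this table. Let $\tau(k)$ be the time at which stage $k$ ends, with $\tau(0)=0$. We can decide $m<\tau(k)$ by running the machine for $m$ steps. Moreover, $2k\leq\tau(k)\leq 2^{\poly(k)}\poly(T(k))$. We use the clock program for this $\tau$.

On a clean $t$ of length $m$, we identify the nulls of its path with the numbers $0,\dots,m$. By Fact~\ref{fact:ptime}, Datalog rules run on $t$ can define the following relations, for the entries $j$ that are complete after $m$ steps:
\begin{itemize}
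\item ``$\A_j$ has $l$ facts'';
\item ``the $l$-th fact of $\A_j$ is $p(\vec\imath\,)$'', for each $p\in\Sin$;
\item $\pr{Out}^t_q(j,\vec\imath\,)$, meaning $q(\vec\imath\,)\in\B_j$, for each $q\in\Sout$.
\end{itemize}
All numbers in these entries are at most $m$.

\paragraph{Worlds}
Apply the set program to the tuples $\tup{a,b}$ with $a,b\in V$. A \emph{world} is a triple $W=(w,E,t)$, where $w\in\pr{List}$, $E$ is such a set, and $t$ is a clock of $w$. It is \emph{true} if $w$ is proper and $[E]$ contains only pairs $\tup{a,a}$. Truth is used only in the proof; the rules do not test it.

Apply a second copy of the set program to the tuples $\tup{W,i}=\tup{w,E,t,i}$, where $i$ ranges over all nulls of the lower layers. All remaining rules form a Datalog layer on top, so the whole program is strongly terminating.

Datalog tests $x\in[X]$ by the atom $\pr{Ins}(x,X,X)$. It evaluates $\forall x\in[X].\varphi(x)$ by the rules
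\[ \pr{Empty}(X)\to\pr{All}(X),\qquad \pr{All}(X)\wedge\pr{Ins}(x,X,X')\wedge\varphi(x)\to\pr{All}(X'). \]
Further variables of $\varphi$ are carried along as parameters that range over the nulls of the lower layers. In the same way, recursion along $\pr{Cons}$ quantifies over the members of a proper list and determines their positions. We can therefore define the predicates below. They have the stated meaning for worlds with proper lists, and their values on other worlds will not matter.
\begin{itemize}
\item $\pr{Val}(W,a,i)$: there is $\tup{a,b}\in[E]$ such that $b$ is at position $i/2$ of $w$. Here $i$ is a number on $t$, and positions start at $1$.
\item $\pr{Sat}(W,j)$: entry $j$ is available on $t$, and for each $p(\vec\imath\,)\in\A_j$ there is $p(\vec a)\in\D$ with $\pr{Val}(W,a_s,i_s)$ for all $s$. This is a loop over the numbered facts of $\A_j$.
\item $\pr{Apart}(W,W')$: there are $\tup{a,b}\in[E]$ and $\tup{a,b'}\in[E']$ such that $b$ and $b'$ occur at different positions of $w$, or at different positions of $w'$.
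\end{itemize}
For sets $X$ of the second kind, let $\pr{Fun}(X)$ say that any two members $\tup{W,i},\tup{W',i'}$ of $[X]$ are the same null or satisfy $\pr{Apart}(W,W')$. Let $\pr{Den}(W,z,i)$ hold if $\pr{Val}(W,z,i)$ holds, or if $\pr{Fun}(z)$ and $\tup{W,i}\in[z]$.

\paragraph{The Output}
For each $q\in\Sout$, we add the following rules, where $W=(w,E,t)$ ranges over worlds:
\begin{gather}
\textstyle\pr{Sat}(W,j)\wedge\pr{Out}^t_q(j,\vec\imath\,)\wedge\bigwedge_s\pr{Den}(W,z_s,i_s)\to\pr{Bar}_q(w,E,\vec z)\label{o:leaf}\\
\pr{Cons}(a,w,w')\wedge\pr{Bar}_q(w',E+\tup{a,a},\vec z)\wedge\big(\forall b\in w.\,\pr{Bar}_q(w,E+\tup{a,b},\vec z)\big)\to\pr{Bar}_q(w,E,\vec z)\label{o:step}\\
\pr{Root}(w)\wedge\pr{Empty}(E)\wedge\pr{Bar}_q(w,E,\vec z)\to q(\vec z)\label{o:root}
\end{gather}
Rule \eqref{o:step} distinguishes whether $a$ is new to the list $w$ or equal to one of its members. Let $\mathcal O$ be the set of $\Sout$-facts in the result of a chase from $\D$.

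\begin{lemma}\label{lem:sound}
There is a homomorphism $\mathcal O\to F(\D)$ that moves no null of $\D$.
\end{lemma}
\begin{proof}
Let $W$ be a true world with list $a_1\cdots a_k$. Then $\pr{Val}(W,a,i)$ implies $i=2l$ and $a=a_l$ for some $l$. So if $\pr{Sat}(W,j)$ holds, the map $2l\mapsto a_l$ is a homomorphism $\A_j\to\D$. By monotonicity, it agrees on even numbers with some homomorphism $\B_j\to F(\D)$. Distinct entries share no odd numbers. Hence these maps combine into one homomorphism $h_W$ from $\bigcup\{\B_j\mid\pr{Sat}(W,j)\}$ to $F(\D)$.

Two true worlds are never apart, since otherwise one null would occur twice in a proper list. So if $\pr{Fun}(X)$ holds, then $[X]$ has at most one member $\tup{W,i}$ with $W$ true. Put $h(X)=h_W(i)$ whenever this is defined, and $h(a)=a$ for $a\in V$.

Suppose $\pr{Bar}_q(w,E,\vec z)$ is derived, where $w$ is proper and $[E]$ contains only pairs $\tup{a,a}$. We claim that the body of \eqref{o:leaf} holds for $\vec z$ in some true world. This follows by induction over the derivation. In \eqref{o:step}, if $a$ does not occur in $w$, then $w'=wa$ is proper and we use the first $\pr{Bar}_q$-premise. If $a$ occurs in $w$, we use the premise for $b=a$.

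Thus every $q(\vec z)\in\mathcal O$ has a true world $W$ and values $j,\vec\imath$ as in \eqref{o:leaf}. In both cases of $\pr{Den}$, we have $h(z_s)=h_W(i_s)$. Since $q(\vec\imath\,)\in\B_j$, we conclude that $q(h(\vec z))\in F(\D)$.
\end{proof}

\begin{lemma}\label{lem:complete}
There is a homomorphism $F(\D)\to\mathcal O$ that moves no null of $\D$.
\end{lemma}
\begin{proof}
Enumerate $V$ as $a_1,\dots,a_n$, and build a tree of pairs $(w,E)$. Its root consists of the empty list and the empty set. At depth $d<n$, let $a=a_{d+1}$. The successors of $(w,E)$ are $(wa,E+\tup{a,a})$ and all $(w,E+\tup{a,b})$ with $b$ in $w$. All lists in this tree are proper.

For each leaf $\lambda=(w,E)$, Lemma~\ref{lem:clock} provides a world $W_\lambda=(w,E,t)$ in which $t$ has length at least $\tau(|w|)$. The set $[E]$ is the graph of a function from $V$ onto the members of $w$. So $\pr{Val}(W_\lambda,\cdot,\cdot)$ is the graph of a surjection $h_\lambda:V\to\{2,4,\dots,2|w|\}$. The database $h_\lambda(\D)$ is some $\A_j$ available on $t$, and $\pr{Sat}(W_\lambda,j)$ holds. By monotonicity, there is a homomorphism $g_\lambda:F(\D)\to\B_j$ that agrees with $h_\lambda$ on $V$.

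The worlds of distinct leaves are apart. Indeed, where their branches separate, they assign different nulls $b,b'$ to the same $a$, and one of the two lists contains both $b$ and $b'$.

For each invented null $\nu$ of $F(\D)$, choose a set $X_\nu$ with
\[ [X_\nu]=\{\tup{W_\lambda,g_\lambda(\nu)}\mid\lambda\text{ is a leaf}\}. \]
Then $\pr{Fun}(X_\nu)$ holds. For $\nu\in V$, put $X_\nu=\nu$. In both cases, $\pr{Den}(W_\lambda,X_\nu,g_\lambda(\nu))$ holds for every leaf. If $q(\nu_1,\dots,\nu_r)\in F(\D)$, rule \eqref{o:leaf} therefore derives $\pr{Bar}_q(w,E,X_{\nu_1},\dots,X_{\nu_r})$ at every leaf. Rule \eqref{o:step} propagates this to the root, where \eqref{o:root} applies. So $\nu\mapsto X_\nu$ is the required homomorphism.
\end{proof}

These lemmas prove the first part of Theorem~\ref{thm:prog}. If $F$ invents no nulls, we omit the second set program and the second case of $\pr{Den}$, and both proofs remain valid. The bound then follows from Lemmas~\ref{lem:sets} and~\ref{lem:clock}.

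\section{Removing All Generators but One}\label{sec:one}

We now reduce arities, merge the generators, and eliminate $\bot$. Care is needed because an arbitrary database may give one tuple several codes, or one code several meanings. We use encodings that confine these defects to finitely many facts. Such facts cannot affect strong termination, since a derivation may be restarted after the last of them has appeared.

\begin{lemma}\label{lem:arity}
Let $\Pi$ be a strongly terminating program that expresses $F$. There is another such program in which all auxiliary predicates, except function predicates, are at most binary. The number of nulls in chases from inputs grows only polynomially.
\end{lemma}
\begin{proof}
Add a function predicate $\pr{Tup}$. For $\vec x=x_1,\dots,x_r$, let $y_1,\dots,y_{2r}$ be the list $\vec x$ written twice. Let $\mathit{Code}(\vec x,c)$ be the conjunction of the atoms $\pr{Tup}(c_{l-1},y_l,c_l)$ for $1\leq l\leq2r$, where $c_0=y_1$ and $c_{2r}=c$.

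For each predicate $Q$ that must be removed, introduce a unary predicate $Q'$. Replace body atoms $Q(\vec x)$ by $\mathit{Code}(\vec x,c)\wedge Q'(c)$, with fresh variables $c_l$. Then replace each rule $\beta\to Q(\vec x)$ by $\beta\wedge\mathit{Code}(\vec x,c)\to Q'(c)$. For each $l$, also add the rule that derives $\rqst{\pr{Tup}}(c_{l-1},y_l)$ from $\beta$ and the first $l-1$ atoms of $\mathit{Code}$. The \emph{view} of an interpretation contains $Q(\vec x)$ whenever $\mathit{Code}(\vec x,c)\wedge Q'(c)$ is matched, together with all facts over the unchanged predicates.

Consider a derivation. Every $\pr{Tup}$-fact that involves a new null is a creation fact. So if $\vec x$ contains a new null, then $c_{r+1},\dots,c_{2r}$ are new, and $c$ is a code of no other $r$-tuple. Creating a $\pr{Tup}$-null does not change the view. Hence, once the last fact $Q(\vec x)$ over old nulls has entered the view, every change of the view is a step of $\Pi$. The view therefore stabilises. Then only finitely many codes are requested, and the derivation is finite.

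From an input, all $\pr{Tup}$-facts are creation facts. Codes are then unique and unambiguous, and the views of a chase form a chase of $\Pi$. Each fact $Q(\vec x)$ costs at most $2r$ nulls.
\end{proof}

\begin{lemma}\label{lem:one}
Let $\Pi$ be a program as provided by Lemma~\ref{lem:arity}. Then $F$ is expressed by a strongly terminating set $\Sigma$ of constant-free single-head Datalog rules together with
\begin{equation}\label{eq:id}
\pr R(x,y)\to\exists z.\pr P(x,y,z).
\end{equation}
All auxiliary predicates are at most ternary, and the number of nulls in chases from inputs grows only polynomially.
\end{lemma}
\begin{proof}
Let $f_1,\dots,f_m$ be the function predicates of $\Pi$. Define $\mathit{Key}_i(b,x,y,p,q)$ as the conjunction
\[ \pr{Base}(b)\wedge\pr{El}(x)\wedge\pr{El}(y)\wedge\pr P(x,y,u)\wedge\pr P(u,b,p_0)\wedge\pr P(p_0,p_0,p_1)\wedge\dots\wedge\pr P(p_{i-1},p_{i-1},p_i), \]
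where $p=p_0$ and $q=p_i$. We store $f_i(x,y,z)$, for the choice $\bot=b$, as $\pr P(p,q,z)$. Besides \eqref{eq:id}, $\Sigma$ contains:
\begin{enumerate}
\item rules that put the nulls of $\Sin$-facts into $\pr{Base}$, and $\pr{Base}(x)\to\pr{El}(x)$;
\item for each atom $\pr P(v,v',\cdot)$ of $\mathit{Key}_m$, a rule deriving $\pr R(v,v')$ from the preceding atoms;
\item the rules $\rqst{f_i}(b,x,y)\wedge\mathit{Key}_i(b,x,y,p,q)\to\pr R(p,q)$ and $\mathit{Key}_i(b,x,y,p,q)\wedge\pr P(p,q,z)\to\pr{El}(z)$;
\item a translation of each Datalog rule of $\Pi$. We replace $\bot$ by a variable $b$ and add $\pr{Base}(b)$ to the body. Auxiliary predicates other than the $f_i$ receive $b$ as an extra argument. Each atom $f_i(x,y,z)$ is replaced by $\pr P(p,q,z)$, and $\mathit{Key}_i(b,x,y,p,q)$ is added to the body, with fresh variables $u,p_0,\dots,p_i$.
\end{enumerate}
For $b\in\pr{Base}$, the \emph{view} $\I_b$ of $\I$ contains the $\Sin$-facts, the facts $Q(\vec x)$ with $Q(b,\vec x)\in\I$, and the facts $f_i(x,y,z)$ for which $\mathit{Key}_i(b,x,y,p,q)\wedge\pr P(p,q,z)$ is matched.

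\smallskip\noindent\emph{Invariants.}
Consider a derivation from any database. All members of $\pr{Base}$ are old. Call $z$ a \emph{value} of the \emph{cell} $(v,v')$ if $\pr P(v,v',z)$ holds. A value is \emph{given} in the database, \emph{created} by \eqref{eq:id}, or \emph{written} by a Datalog rule. A cell $(p,q)$ is a \emph{key} if some $\mathit{Key}_i(b,x,y,p,q)$ is matched. Only keys receive written values, and by Definition~\ref{def:prog} the written value is $y$ or $b$.

A null is \emph{shallow} if it is old or created in a cell of two old nulls. It is a \emph{double} if it is created in a cell $(v,v)$ with $v$ new. We show by induction over the derivation:
\begin{enumerate}
\item[(I1)] If $p$ is old, every value written to a cell $(p,q)$ is shallow.
\item[(I2)] No double is in $\pr{El}$.
\item[(I3)] For every key $(p,q)$, either $q$ is a double that is younger than $p$, or $p$ is old and $q$ is shallow.
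\end{enumerate}
Note that, by (I3), a cell $(v,v)$ with $v$ new is never a key.

For (I1), consider the match of $\mathit{Key}_i$ used for writing. As $p$ is old, $\pr P(u,b,p)$ is given or written. Since $b$ is not a double, (I3) shows that $u$ is old in either case. So $\pr P(x,y,u)$ is also given or written, and $y$ is shallow by (I2) and (I3).

For (I2), a value of a key is old, or already in $\pr{El}$, or created in that key. In no case is it a double.

For (I3), suppose some $p_j$ with $j<i$ is new, and take the least such $j$. Then $p_{j+1},\dots,p_i$ are successively younger doubles, and $p$ is old or equal to $p_j$. If there is no such $j$, then $p$ is old and $q$ is a value of a cell of old nulls. So $q$ is shallow, by (I1) if it is written.

\smallskip\noindent\emph{Uniqueness of keys.}
Let $x,y\in\pr{El}$ be not both shallow. By (I2) and (I3), the cell $(x,y)$ is not a key. So its only possible value $u$ is created there and is not shallow. The same then holds for the cell $(u,b)$ and its value $p$, and $p_1,\dots,p_i$ are uniquely determined doubles. Thus $(i,b,x,y)$ determines the key $(p,q)$.

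Conversely, consider any match of $\mathit{Key}_{i'}(b',x',y',p,q)$ for this key. If $\pr P(u',b',p)$ were written, then $u'$ would be old by (I3), and $p$ would be shallow by (I1). So it is the creation fact of $p$, which gives $u'=u$ and $b'=b$. The same argument gives $(x',y')=(x,y)$, and then $i'=i$.

Finally, the rules in item~2 never request this cell, because $q$ is a double distinct from $p$. So it receives values only through matches of $\mathit{Key}_i(b,x,y,p,q)$. A value is created there only if $\rqst{f_i}(x,y)$ is in $\I_b$ and no fact $f_i(x,y,\cdot)$ is.

\smallskip\noindent\emph{Termination.}
There are finitely many shallow nulls. Together with uniqueness, this shows that every cell has finitely many values. Hence only finitely many facts $f_i(x,y,z)$ with shallow $x,y$ ever enter a view. After the last of them, uniqueness shows that every change of $\I_b$ is a step of $\Pi$ with $\bot=b$. So each of the finitely many views stabilises. It follows that $\pr{El}$ is finite, that finitely many cells are requested, and that the derivation is finite.

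\smallskip\noindent\emph{Correctness.}
From an input, no value is given. As in the proof of (I1), a key with old $p$ would require an earlier key $(u,b)$ with old $u$, so there is none. The second component of every key is therefore a double, and uniqueness holds for all $x,y\in\pr{El}$.

At the end of a chase, all nulls of $\I_b$ are in $\pr{El}$ and all their keys exist. Thus $\I_b$, together with the output derivable for this $b$, is the result of a chase of $\Pi$ with $\bot=b$. Different views share only nulls of the input $\D$. The total output is a union of databases that are equivalent to $F(\D)$ over $\D$ and share only nulls of $\D$. So it is equivalent to $F(\D)$ as well. Apart from the members of $\pr{El}$, there are at most $m+2$ nulls for each triple $(b,x,y)$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
For a transformation $F$, the following are equivalent:
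\begin{enumerate}
\item $F$ is computable and monotone;
\item $F$ is expressed by a core-terminating rule set;
\item $F$ is expressed by a strongly terminating rule set that consists of single-head Datalog rules and $\pr R(x,y)\to\exists z.\pr P(x,y,z)$, and whose auxiliary predicates are at most ternary.
\end{enumerate}
The rule set in (3) can be computed from a machine for $F$. If $F$ invents no nulls, it can be chosen so that all derivations from inputs with $n$ nulls have length at most $2^{\poly(n)}\poly(T(n))$.
\end{theorem}
\begin{proof}
Clearly (3) implies (2). Given (2), the core chase computes $F$, and monotonicity follows from the extension property of universal models. Given (1), apply Theorem~\ref{thm:prog} and Lemmas~\ref{lem:arity} and~\ref{lem:one}, all of which are effective. Every derivation extends to a chase, so the bound on the number of nulls yields the bound on the length.
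\end{proof}

\section{Limitations of Terminating Rule Sets}\label{sec:limits}

Theorem~\ref{thm:main} uses a rule with two frontier variables, and it keeps input and output predicates apart. We show that both features are necessary.

\paragraph{Smaller Frontiers}
The first result is a pebble argument in the style of \cite{KV}. It does not depend on termination.

\begin{proposition}\label{prop:frontier}
Some decidable homomorphism-closed Boolean query over a binary schema is not expressed by any rule set in which all non-Datalog rules have at most one frontier variable. In particular, single-head rules over predicates of arity at most two do not suffice.
\end{proposition}
\begin{proof}
The query asks whether, for some $\ell$, there are both a $\pr{Next}$-walk with $\ell$ vertices from $\pr{First}$ to $\pr{Last}$ and a homomorphism from the loop-free clique $K_\ell$ into a relation $\pr E$. It is decidable because it suffices to test the least such walk length.

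Suppose a rule set as described expresses it, with at most $k\geq2$ variables per rule. Let $\D$ consist of a path with $k+1$ vertices and a disjoint $K_{k+1}$. Let $\D'$ consist of the same path and $K_k$. The query holds in $\D$ but not in $\D'$.

Skolemise each rule over its frontier. Then every ground term contains at most one database null. We claim that if a fact $\alpha$ is derivable from $\D$, and $h$ maps the clique vertices in $\alpha$ injectively to $K_k$, then $h(\alpha)$ is derivable from $\D'$. This is clear for $\alpha\in\D$. A match that derives $\alpha$ involves at most $k$ clique vertices, so $h$ extends injectively to all of them, and induction applies. Taking $\alpha=\pr{Goal}$ gives a contradiction.
\end{proof}

\paragraph{Shared Predicates}
We now let inputs and queries use the same schema $\{\pr A,\leq,\pr J\}$. Write $x\approx y$ for $x\leq y\wedge y\leq x$. Let $\Sigma_\vee$ be the following theory of preorders with binary joins:
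\begin{align*}
\pr A(x)&\to x\leq x & \pr J(x,y,z)&\to\pr A(z)\wedge x\leq z\wedge y\leq z\\
x\leq y\wedge y\leq z&\to x\leq z & \pr J(x,y,z)\wedge x\leq u\wedge y\leq u&\to z\leq u\\
\pr A(x)\wedge\pr A(y)&\to\exists z.\pr J(x,y,z) & \pr J(x,y,z)\wedge x\approx x'\wedge y\approx y'&\to\pr J(x',y',z)
\end{align*}

\begin{theorem}\label{thm:shared}
Every chase of $\Sigma_\vee$ that gives priority to Datalog rules is finite, so $\Sigma_\vee$ is core-terminating. However, no rule set that is chase-terminating on inputs has the same certain answers as $\Sigma_\vee$ for all inputs and conjunctive queries over $\{\pr A,\leq,\pr J\}$. This holds even if auxiliary predicates and arbitrary heads are allowed.
\end{theorem}

For the first statement, put $G(a)=\{a\}$ for old $a$, and $G(z)=G(x)\cup G(y)$ if $z$ is created for $x$ and $y$. When all Datalog rules are satisfied, each $x\in\pr A$ is a least upper bound of $G(x)$. So members of $\pr A$ with the same set are $\approx$-equivalent. The existential rule is therefore applied at most once for each pair of sets.

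For the second statement, suppose $\Sigma$ is such a rule set. Taking the bodies of $\Sigma_\vee$ as inputs and its heads as queries shows that every model of $\Sigma$ satisfies $\Sigma_\vee$. Let
\[ \D_0=\{\pr A(o),\ o\leq o\},\qquad \D_1=\D_0\cup\{\pr A(a),\ o\leq a\}. \]
Then $\Sigma$ does not derive $a\leq o$ from $\D_1$, because $\Sigma_\vee$ does not.

We will often \emph{replay} derivations. If $\D'$ retracts onto $\D$, the steps of a derivation from $\D$ also form a derivation from $\D'$. Indeed, the retraction would map any match of a head back into the original derivation.

Let $\B$ be the result of a chase from $\D_0$. Replay this chase from $\D_1$, and continue it to a chase with result $\M$. Both $\B$ and $\M$ are finite. By Fact~\ref{fact:ext}, there is a retraction $\pi:\M\to\B$ with $\pi(a)=o$. No null $t$ of $\B$ has $t\approx a$ in $\M$, since $\pi$ would then give $t\approx o$ and hence $a\leq o$.

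Among the retracts of $\M$ that contain $\B$ and some $a'\in\pr A$ with $a'\approx a$ in $\M$, let $\N$ be one with the fewest nulls. Then $\N$ is a model of $\Sigma$, and $a'$ is not in $\B$. In what follows, all copies of $\M$ and $\N$ contain $\B$ itself.

\begin{lemma}\label{lem:block}
Let $\N_1,\N_2$ be copies of $\N$ that share only $\B$. Some finite derivation from $\N_1\cup\N_2$ yields a database $\K$ that contains a third copy $\N_3$, whose nulls outside $\B$ are all new. Moreover, $\K$ retracts onto each of $\N_1,\N_2,\N_3$.
\end{lemma}
\begin{proof}
Let $a_1,a_2$ be the copies of $a'$. The result of a chase from $\N_1\cup\N_2$ contains $\pr J(a_1,a_2,y)$, $\pr A(y)$ and $o\leq y$ for some $y$. By Fact~\ref{fact:ext}, some homomorphism $\nu$ from $\M$ into this result fixes $\B$ and sends $a$ to $y$. Let $\K$ be a finite stage that contains $\nu(\M)$ and $\pr J(a_1,a_2,y)$.

Again by Fact~\ref{fact:ext}, some homomorphism $\rho_1:\K\to\N$ identifies $\N_1$ with $\N$ and maps $\N_2$ into $\B$ according to $\pi$. In $\N$, we have $\pr J(a',\pi(a'),\rho_1(y))$ and $\pi(a')\approx o\leq a'$. Hence $\rho_1(y)\approx a'$. Since $\nu(a')\approx y$, the endomorphism $e=\rho_1\circ\nu|_{\N}$ of $\N$ fixes $\B$ and satisfies $e(a')\approx a'$.

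Some power of $e$ is idempotent. Its image is a retract of $\M$ that contains $\B$ and a member of $\pr A$ equivalent to $a$. By minimality of $\N$, this power is the identity, so $e$ is an automorphism. Thus $\N_3=\nu(\N)$ is a copy of $\N$, and $\nu\circ e^{-1}\circ\rho_1$ retracts $\K$ onto it.

If $x$ is a null of $\N$ outside $\B$, then $\rho_1(\nu(x))$ is outside $\B$. So $\nu(x)$ is not in $\N_2$. The symmetric map $\rho_2$ shows that $\nu(x)$ is not in $\N_1$ either. Finally, $\rho_1$ and $\rho_2$ give the retractions onto $\N_1$ and $\N_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shared}]
We construct an infinite chase of $\Sigma$ by connecting copies of $\K$ in a network without short cycles. Let $c\geq1$ bound the number of atoms and the number of variables in each head of $\Sigma$. Put $\gamma=4^{4c+1}$.

Start from the input $\D_0\cup\{\pr A(g_i),\ o\leq g_i\mid 0\leq i\leq\gamma\}$. By replaying, derive $\B$ and then one copy of $\M$ for each $g_i$. This is possible because all other parts retract onto $\B$. By Fact~\ref{fact:ext}, every later stage also retracts onto $\B$.

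Call the copies of $\M$ and $\K$ \emph{blocks}, and their distinguished copies of $\N$ \emph{ports}. Each block retracts onto each of its ports. We continue with two operations:
\begin{itemize}
\item A \emph{join} of ports $X$ and $Y$ repeats the derivation of Lemma~\ref{lem:block} with $X,Y$ in place of $\N_1,\N_2$. It adds a block and a new port.
\item A \emph{fair step} applies a trigger that has been applicable for the longest time, if there is one.
\end{itemize}
Consider the incidence graph of blocks and ports. A null of a block that is outside $\B$ \emph{lives} at its port if it has one, and at the block otherwise. A vertex is \emph{spoiled} if a null living there occurs in a fact added by a fair step. A port is \emph{usable} if its distance from every spoiled vertex exceeds $4c$.

We join only usable ports at distance greater than $4c$ from each other, and we use each port in at most three joins. The graph then has degree at most $4$ and no cycle of length at most $4c+1$. Every ball of radius $4c$ has at most $\gamma$ vertices.

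\smallskip\noindent\emph{Joins are derivations.}
Let $\I$ be the stage before a join, and let $\K'\supseteq X\cup Y$ be the part of the new block built so far. Suppose the next trigger is satisfied in $\I\cup\K'$, by a set $H$ of at most $c$ facts. Split $H\setminus\K'$ into components, where two facts are connected if they share a null outside $\B$. We map each component $C$ into $\K'$, fixing the nulls that it shares with $\K'$.

If $C$ shares only nulls of $\B$ with $\K'$, we use the retraction of $\I$ onto $\B$. Otherwise, by symmetry, $C$ contains a null living at $X$. Follow the at most $c$ facts of $C$ from this null. Since $X$ is usable, none of them was added by a fair step. They all lie in blocks at distance less than $2c$ from $X$, and their nulls outside $\B$ live within distance $2c$. In particular, none lives at $Y$.

The ball of radius $2c$ around $X$ is a tree. Retract its blocks onto their parent ports, starting with the most distant ones. This maps $C$ into $X$ and fixes $X$.

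These maps agree on $\B$. Together with the identity on $\K'$, they show that the trigger is already satisfied in $\K'$. This contradicts its applicability in the derivation of Lemma~\ref{lem:block}.

\smallskip\noindent\emph{Joins are always available.}
Let $\Phi$ be the total number of remaining uses of usable ports. If $\Phi>3\gamma$, then more than $\gamma$ usable ports have a use left, so two of them can be joined. A join makes no port unusable, because every new path from a spoiled vertex passes through $X$ or $Y$. The new port is usable for the same reason. So a join increases $\Phi$ by one. A fair step spoils at most $c$ vertices, and so decreases $\Phi$ by at most $3c\gamma$.

Initially, $\Phi=3(\gamma+1)$. We can therefore alternate forever between $3c\gamma$ joins and one fair step. The resulting derivation is fair. It is also infinite, since every join creates a null. This contradicts the choice of $\Sigma$.
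\end{proof}

\section{Discussion and Conclusion}

We have characterised the transformations that a terminating chase can compute. The same class results from the weakest requirement, the existence of finite universal models, and from the strongest, the finiteness of all derivations from all databases.

This settles the uniform problem raised in \cite{BCKRT}. For a conjunctive query $Q$, let $Q'$ be obtained by replacing each predicate by a fresh primed copy.

\begin{corollary}
Let $\Sigma$ be a rule set over $\Sin$. The following are equivalent:
\begin{enumerate}
\item $\Sigma$ is core-terminating;
\item there is a rule set $\Sigma'$, chase-terminating on inputs, such that for every input and every conjunctive query $Q$ over $\Sin$, the certain answers to $Q$ under $\Sigma$ are those to $Q'$ under $\Sigma'$.
\end{enumerate}
In this case, a set $\Sigma'$ of the form in Theorem~\ref{thm:main}(3) can be computed from $\Sigma$. The equivalence fails if $Q'$ is replaced by $Q$.
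\end{corollary}
\begin{proof}
Given (1), apply Theorem~\ref{thm:main} to the transformation that returns the primed result of the core chase.

Given (2), let $\mathcal U$ be a universal model of $\Sigma$ and an input $\D$. Let $\mathcal O$ be the finite output of a chase of $\Sigma'$ from $\D$, with the primes removed. Equality of certain answers gives homomorphisms over $\D$ from $\mathcal O$ to $\mathcal U$, and from every finite part of $\mathcal U$ to $\mathcal O$. By compactness, $\mathcal U$ itself maps to $\mathcal O$. The composition is an endomorphism of $\mathcal U$ with finite image. Some power of it is idempotent, and the image of that power is a finite universal model.

The last statement is Theorem~\ref{thm:shared}.
\end{proof}

With shared predicates, the standard chase is thus strictly less expressive than the Datalog-first chase and the core chase. For single Boolean queries, all three are equally expressive \cite{BCKRT}. Our length bound shows that, from exponential time upwards, they are also equally efficient.

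\begin{corollary}
Let $k\geq1$. A homomorphism-closed Boolean query is in $k$-\textsc{ExpTime} if and only if it is expressed by a strongly terminating rule set whose derivations from inputs have at most $k$-fold exponential length.
\end{corollary}
\begin{proof}
One direction is the bound in Theorem~\ref{thm:main}. For the other, a chase of a fixed rule set can be computed in time polynomial in its length and the size of the input.
\end{proof}

Two questions remain. For transformations that invent nulls, the second set program in Section~\ref{sec:expr} costs one more exponential, and we do not know whether this is necessary. We also leave open whether the Datalog-first chase can simulate the core chase without renaming predicates.

\end{document}
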